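# The tight cost of switching between $L_1$ and $L_2$ clustering under a random rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravin and Jia showed that, in a random orthonormal coordinate system, a $\beta$-approximate Manhattan $k$-median clustering in $\mathbb R^d$ has expected Euclidean approximation ratio $O(\beta\min\{\sqrt d,k^{2/d}\})$, and conversely. They proved lower bounds of $\Omega(\min\{\sqrt d,k^{1/d}\})$ and asked to close the gap. We close it in both directions by proving the upper bound $O(\beta\min\{\sqrt d,k^{1/d}\})$. For $d$ at least a large multiple of $\log k$, we also improve their high-probability ratios from about $13.9\beta$ and $29\beta$ to $(2+\varepsilon)\beta$ and $(\sqrt\pi+\varepsilon)\beta$. Finally, we show that the exponent $2/d$ is the correct one if points may not be reassigned to their Euclidean-nearest centers.

## 1. Introduction

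### Setting

Let $d\ge2$ and $k\ge1$. Fix points $x_1,\dots,x_n\in\mathbb R^d$ occupying more than $k$ distinct locations, so that all optimal costs are positive. Write $\|\cdot\|$ for the Euclidean norm and $\operatorname{dist}$ for Euclidean distance. Let $R\in SO(d)$ be Haar distributed, and put
$$N(v)=\|Rv\|_1/\sqrt d,\qquad\text{so that}\qquad \|v\|/\sqrt d\le N(v)\le\|v\|.$$
The normalization does not affect approximation ratios. For a set $Z$ of at most $k$ centers, let
$$L_2(Z)=\sum_i\min_{z\in Z}\|x_i-z\|,\qquad L_N(Z)=\sum_i\min_{z\in Z}N(x_i-z).$$
Their minima satisfy $\mathrm{OPT}_N\le \mathrm{OPT}_2$.

A *median clustering* $\mathcal A$ is a partition of $[n]$ into at most $k$ nonempty clusters $A_j$, together with a coordinate-wise median $z_j$ of each cluster, taken in the rotated coordinates. Let $Z(\mathcal A)$ be its set of centers, and put
$$W(\mathcal A)=\sum_j\sum_{i\in A_j}N(x_i-z_j),\qquad P(\mathcal A)=\sum_j\sum_{i\in A_j}\|x_i-z_j\|.$$
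Then $\min_{\mathcal A}W(\mathcal A)=\mathrm{OPT}_N$ and $\mathrm{OPT}_2\le L_2(Z(\mathcal A))\le P(\mathcal A)$.

Following Gravin and Jia [GJ], we study two ratios. In both, the solution may depend on $R$.

* The *forward ratio* is $L_2(Z(\mathcal A))/\mathrm{OPT}_2$, for a median clustering with $W(\mathcal A)\le\beta\,\mathrm{OPT}_N$.
* The *reverse ratio* is $L_N(Z)/\mathrm{OPT}_N$, for a center set with $L_2(Z)\le\beta\,\mathrm{OPT}_2$.

### Previous results

The best known bounds for general $k$ are those of [GJ].

* Both ratios are $O(\beta\min\{\sqrt d,k^{2/d}\})$ in expectation.
* For all $k,d\ge2$ and $\beta=1$, each ratio can be $\Omega(\min\{\sqrt d,k^{1/d}\})$ in expectation [GJ, Theorems 2 and 3]. Closing this gap is the first open question of [GJ].
* If $d\ge C(1+\log k)$, then with probability $1-e^{-\Omega(d)}$ the forward ratio is at most $9\sqrt{6\sqrt3-8}\,\beta\approx13.9\beta$, and the reverse ratio is at most $\frac{32e}{3}\beta\approx29\beta$.

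For $k=\beta=1$, Barak [B] showed that the expected forward ratio can be $\sqrt2-O(d^{-1/2})$.

### New results

Throughout, $C,C_1,c_1$ denote positive absolute constants. Define
$$D(R)=\sup_{\mathcal A}\frac{L_2(Z(\mathcal A))}{W(\mathcal A)}\le\sqrt d,$$
where the supremum is over all median clusterings.

**Theorem 1.** For every data set and every $t>0$,
$$\Pr[D(R)>t]\le k\,(C/t)^d .$$
Consequently $\mathbb E\,D(R)=O(\min\{\sqrt d,k^{1/d}\})$.

**Corollary 2.** The forward and reverse ratios both have expectation
$$O\big(\beta\min\{\sqrt d,\;k^{1/d}\}\big).$$
For constant $\beta$ and all $k,d\ge2$, this is tight up to a constant factor.

*Proof.* In the forward direction, $L_2(Z(\mathcal A))\le D\beta\,\mathrm{OPT}_N\le D\beta\,\mathrm{OPT}_2$. Applying the definition of $D$ to an optimal median clustering gives $\mathrm{OPT}_2\le D\cdot\mathrm{OPT}_N$. So in the reverse direction, $L_N(Z)\le L_2(Z)\le\beta D\cdot\mathrm{OPT}_N$. Tightness follows from the lower bounds of [GJ]. ∎

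For example, when $k\approx d^{d/4}$ the previous bound is the trivial $O(\sqrt d)$, whereas the correct order is $d^{1/4}$.

**Theorem 3.** Let $0<\varepsilon\le1$ and $d\ge C\varepsilon^{-2}\log(2k/\varepsilon)$. Each of the following holds with probability at least $1-e^{-c_1\varepsilon^2d}$.

(a) Every median clustering with $W(\mathcal A)\le\beta\,\mathrm{OPT}_N$ satisfies $L_2(Z(\mathcal A))\le P(\mathcal A)\le(2+\varepsilon)\beta\,\mathrm{OPT}_2$.

(b) Every $Z$ with $L_2(Z)\le\beta\,\mathrm{OPT}_2$ satisfies $L_N(Z)\le(\sqrt\pi+\varepsilon)\beta\,\mathrm{OPT}_N$.

(c) Any one such $Z$, chosen independently of $R$, satisfies $L_N(Z)\le(\sqrt2+\varepsilon)\beta\,\mathrm{OPT}_N$.

We do not claim that these constants are optimal. By [B], the constant $2$ in (a) cannot be lowered below $\sqrt2$.

The forward proof in [GJ] begins by bounding $L_2(Z(\mathcal A))$ by $P(\mathcal A)$. It therefore shows $\mathbb E\,P(\mathcal A)=O(\beta\min\{\sqrt d,k^{2/d}\})\,\mathrm{OPT}_2$. Our last result shows that this is tight for constant $\beta$, so no argument that passes through $P(\mathcal A)$ can prove the forward bound of Corollary 2.

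**Theorem 4.** For all $k,d\ge2$ there is a set of $k+1$ points such that, with probability at least $1-2^{-d}$, every median clustering with $W(\mathcal A)=\mathrm{OPT}_N$ satisfies
$$P(\mathcal A)\ge c_1\min\{\sqrt d,k^{2/d}\}\,\mathrm{OPT}_2 .$$

### Method

The factor $k^2$ in [GJ] comes from asking that no pair of representative points be strongly contracted. We allow such pairs. The distance to the nearest center is a Lipschitz function, so it is roughly constant on the cells of a suitable multiscale decomposition. It then suffices that half the points of each cell behave well. The corresponding union bound has total weight $k\,2^{O(d)}$ instead of $k^2$.

Net hierarchies are standard [HM]. Our count of relevant scales is in the spirit of well-separated pair decompositions [CK], and union bounds over nets in annuli appear in [IN]. The device of drawing a sample independently of $R$ and then exchanging the two sources of randomness is taken from [GJ, Section 4].

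## 2. Tools

We use two standard estimates, proved in [GJ, Propositions 1–3]. For fixed $v\neq0$ and $r>0$,
$$\Pr[N(v)\le r]\le(er/\|v\|)^d.\tag{1}$$
Next, $\mu:=\mathbb E\,N(e_1)$ lies in $[\sqrt{2/\pi},1]$, and there is an absolute $\kappa>0$ such that, for any fixed vectors $v_i$,
$$\Pr\Big[\Big|\sum_iN(v_i)-\mu\sum_i\|v_i\|\Big|>\varepsilon\mu\sum_i\|v_i\|\Big]\le2e^{-\kappa\varepsilon^2d}.\tag{2}$$

A set is *$r$-separated* if its distinct points are at Euclidean distance at least $r$. Put $\ell=\lceil\log_2(25\sqrt d)\rceil$. For every $r$-separated set $U$ and every $b\in\mathbb R^d$,
$$\sum_{a\in U:\ r\le\|a-b\|\le6\sqrt d\,r}\Big(\frac r{\|a-b\|}\Big)^d\le\ell\,5^d.\tag{3}$$
Indeed, for $u=1,2,4,\dots,2^{\ell-1}$, comparing volumes shows that the shell $ur\le\|a-b\|<2ur$ contains at most $(4u+1)^d\le(5u)^d$ points of $U$. Each contributes at most $u^{-d}$.

Every finite nonempty $U\subset\mathbb R^d$ has a *net hierarchy*. This consists of sets $U_{h+1}\subseteq U_h\subseteq U$ and maps $\pi_h:U\to U_h$, for $h\in\mathbb Z$, such that

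* $U_h$ is $2^h$-separated;
* $\|x-\pi_h(x)\|\le2^{h+1}$ for all $x\in U$;
* $\pi_h(x)=\pi_h(x')$ implies $\pi_{h+1}(x)=\pi_{h+1}(x')$.

To construct it, take $U_h=U$ and $\pi_h=\mathrm{id}$ for all sufficiently negative $h$. Then let $U_{h+1}$ be a maximal $2^{h+1}$-separated subset of $U_h$, and obtain $\pi_{h+1}$ by composing $\pi_h$ with a nearest-point map $U_h\to U_{h+1}$.

## 3. A multiscale estimate

Fix a finite nonempty set $S\subset\mathbb R^d$ and a number $t=2^s$, where $s\ge1$ is an integer. Given $f:\mathbb R^d\to[0,\infty)$, call an index $i$ *safe for $f$* if
$$N(x_i-y)\ge\frac{f(x_i)}{24t}\quad\text{for every }y\in S\text{ with }\|x_i-y\|\ge f(x_i).$$

**Proposition 5.** Outside an event of probability at most $|S|(C_1/t)^d$, every Euclidean $1$-Lipschitz function $f\ge0$ satisfies
$$\sum_i f(x_i)\le4\sum_{i\text{ safe for }f}f(x_i)+\frac1{16}\sum_i\operatorname{dist}(x_i,S).\tag{4}$$

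*Proof.* Fix a net hierarchy $(X_h,\pi_h)$ for the data locations and a net hierarchy $(S_h)$ for $S$. A *cell of level $h$ with center $a\in X_h$* is a nonempty set of the form $\{i:\pi_h(x_i)=a\}$. Its points have diameter at most $4\cdot2^h$, and the cells form nested partitions of $[n]$. A level-$h$ cell is *near* if it contains an $i$ with $\operatorname{dist}(x_i,S)\le2^h$, and *far* otherwise. None of this depends on $R$.

Call $i$ *$h$-bad* if some $y\in S$ satisfies
$$\|x_i-y\|\ge8\cdot2^h\quad\text{and}\quad N(x_i-y)\le2^h/t .$$
Let $I$ be the set of indices that are $h$-bad for some $h$. Consider the following events.

* $E_1$: $\ \sum_{i\in I}\operatorname{dist}(x_i,S)\le\frac1{384}\sum_i\operatorname{dist}(x_i,S)$.
* $E_2$: for every $h$, at most half the indices of each near level-$h$ cell are $h$-bad.

**Step 1: the probability of $E_1$.** If $i\in I$, then $N(x_i-y)\le\|x_i-y\|/(8t)$ for some $y\in S\setminus\{x_i\}$. By (1), $\Pr[i\in I]\le|S|(e/(8t))^d$. Markov's inequality gives
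$$\Pr[E_1^c]\le384\,|S|\,(e/(8t))^d .$$

**Step 2: there are few relevant net points.** Call a pair $(g,b)$, with $g\in\mathbb Z$ and $b\in S_g$, *crowded* if another point of $S_g$ lies within distance $12\sqrt d\,2^g$ of $b$. We claim that there are at most $2\ell|S|$ crowded pairs.

Fix $g$. The points of $S_{g+\ell}$ are more than $24\sqrt d\,2^g$ apart. So if $(g,b)$ is crowded and $b\in S_{g+\ell}$, its neighbor lies in $S_g\setminus S_{g+\ell}$, and different such $b$ have different neighbors. Hence level $g$ has at most $2|S_g\setminus S_{g+\ell}|$ crowded pairs. Each point of $S$ belongs to $S_g\setminus S_{g+\ell}$ for at most $\ell$ values of $g$, which proves the claim.

**Step 3: the probability of $E_2$.** Let $Q$ be a near cell of level $h$ with center $a$. Put $g=h-s$, so that $2^g=2^h/t$ and $2^{g+1}\le2^h$. Define the deterministic set
$$T(h,a)=\{b\in S_g:\ (g,b)\text{ is crowded and }5\cdot2^h\le\|a-b\|\le6\sqrt d\,2^h\}.$$
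We show that every $h$-bad $i\in Q$ has $N(x_i-b)\le3\cdot2^g$ for some $b\in T(h,a)$.

Let $y$ witness that $i$ is $h$-bad, and choose $b\in S_g$ with $\|y-b\|\le2^{g+1}$. Then
$$N(x_i-b)\le3\cdot2^g,\qquad\|a-b\|\ge(8-2-1)2^h=5\cdot2^h .$$
Since $\|x_i-a\|\le2\cdot2^h$, we get
$$\|a-b\|\le2\|x_i-b\|\le2\sqrt d\,N(x_i-b)\le6\sqrt d\,2^g .$$
Because $Q$ is near, some point of $S$ is within $3\cdot2^h$ of $a$. Hence some $b_0\in S_g$ is within $4\cdot2^h$ of $a$. Then $b_0\neq b$ and $\|b-b_0\|\le2\|a-b\|\le12\sqrt d\,2^g$. So $(g,b)$ is crowded and $b\in T(h,a)$, as required.

For all $i\in Q$ and $b\in T(h,a)$ we have $\|x_i-b\|\ge\|a-b\|/2$. By (1) and Markov's inequality, the probability that more than half of $Q$ is $h$-bad is at most
$$2\Big(\frac{6e}t\Big)^d\sum_{b\in T(h,a)}\Big(\frac{2^h}{\|a-b\|}\Big)^d .$$
Sum over all near cells of all levels, grouping the terms by the crowded pair $(h-s,b)$. For each such pair, (3) bounds the sum over $a\in X_h$ by $\ell5^d$. Step 2 now gives
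$$\Pr[E_2^c]\le4\ell^2|S|(30e/t)^d .$$
Together with Step 1, this shows that $E_1\cap E_2$ fails with probability at most $|S|(C_1/t)^d$.

**Step 4: $E_1\cap E_2$ implies (4).** Fix $f$. Call a level-$h$ cell *admissible* if $f(x_i)\ge8\cdot2^h$ for all its indices. Subcells of an admissible cell are admissible. If $f(x_i)>0$, the cell containing $i$ is admissible at all sufficiently low levels and at no sufficiently high level. Select, for each such $i$, the admissible cell of highest level containing it. The selected cells partition $\{i:f(x_i)>0\}$.

Let $Q$ be a selected cell of level $h$. Its parent has diameter at most $8\cdot2^h$ and contains a point where $f<16\cdot2^h$. Therefore
$$8\cdot2^h\le f(x_i)\le24\cdot2^h\qquad(i\in Q).\tag{5}$$
By (5), every $i\in Q$ that is not $h$-bad is safe for $f$.

If $Q$ is near, then by $E_2$ at least half its indices are safe. So (5) gives
$$\sum_{i\in Q}f(x_i)\le4\sum_{i\in Q\text{ safe}}f(x_i).$$
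If $Q$ is far, each unsafe $i\in Q$ lies in $I$ and has $f(x_i)\le24\operatorname{dist}(x_i,S)$. By $E_1$, the unsafe indices of all selected far cells together contribute at most $\frac1{16}\sum_i\operatorname{dist}(x_i,S)$. Summing over the selected cells proves (4). ∎

## 4. Proof of Theorem 1

The median property enters only through the following lemma.

**Lemma 6.** Let $A$ be a cluster with rotated coordinate-wise median $z$, and let $w=|A|^{-1}\sum_{l\in A}N(x_l-z)$. For every $x\in\mathbb R^d$, at least $|A|/8$ indices $l\in A$ satisfy both
$$\|x_l-x\|\ge\tfrac12\|z-x\|\qquad\text{and}\qquad N(x_l-z)\le8w .$$

*Proof.* Let $A'$ be the set of indices violating the first condition, and suppose $|A'|>3|A|/4$. In each rotated coordinate, at least $|A|/2$ points of $A$ are at least as far from $x$ as $z$ is. At least $|A'|-|A|/2\ge|A'|/3$ of these belong to $A'$. Summing squares over the coordinates gives
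$$\sum_{l\in A'}\|x_l-x\|^2\ge\tfrac13|A'|\,\|z-x\|^2,$$
which contradicts the definition of $A'$. So at least $|A|/4$ indices satisfy the first condition. By Markov's inequality, at most $|A|/8$ violate the second. ∎

Let $t\in[2,\sqrt d]$ be a power of two, and put $m=2^{15}kt$. Fix a Euclidean optimal center set $Z^*$, and let $\delta_i=\operatorname{dist}(x_i,Z^*)$. Independently of $R$, draw $m$ independent indices, choosing $i$ with probability $\delta_i/\mathrm{OPT}_2$. Let $S$ consist of $Z^*$ and the sampled points.

For every fixed nonempty $Y\subseteq[n]$,
$$\mathbb E_S\min_{l\in Y}\operatorname{dist}(x_l,S)\le\frac{\mathrm{OPT}_2}{m|Y|}.\tag{6}$$
To see this, let $u=\min_{l\in Y}\delta_l$. The minimum in (6) is always at most $u$, and it is zero if an index of $Y$ is sampled. Its expectation is thus at most $u\exp(-m|Y|u/\mathrm{OPT}_2)$. Now use $ue^{-\lambda u}\le1/\lambda$.

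Fix a rotation with $D(R)>6912t$, and a median clustering $\mathcal A$ with center set $Z$ such that
$$L_2(Z)>6912\,t\,W(\mathcal A).\tag{7}$$
We show that, for this rotation, the conclusion of Proposition 5 fails with probability at least $1/2$ over $S$.

For $i\in A_j$, apply Lemma 6 to $A_j$ with $x=x_i$. Let $Y_i\subseteq A_j$ be the resulting set of indices, and let $w_j$ be the average appearing in the lemma. Put $\eta_i=\min_{l\in Y_i}\operatorname{dist}(x_l,S)$. The sets $Y_i$ do not depend on $S$, so (6) gives $\mathbb E_S\sum_i\eta_i\le8k\,\mathrm{OPT}_2/m$. With probability at least $1/2$, therefore,
$$\sum_i\eta_i\le\frac{\mathrm{OPT}_2}{2048\,t}.\tag{8}$$

Let $f=\frac14\operatorname{dist}(\cdot,Z)$. We claim that every $i\in A_j$ that is safe for $f$ satisfies
$$f(x_i)\le24t\,\big(N(x_i-z_j)+8w_j+\eta_i\big).\tag{9}$$
This is clear if $\eta_i>f(x_i)$. Otherwise choose $l\in Y_i$ and $y\in S$ with $\|x_l-y\|=\eta_i$. Then
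$$\|x_i-y\|\ge\tfrac12\|x_i-z_j\|-\eta_i\ge f(x_i).$$
Safety gives $f(x_i)\le24tN(x_i-y)$, and (9) follows from the triangle inequality through $z_j$ and $x_l$.

Suppose that (8) holds and that (4) holds for this $f$. Since $Z^*\subseteq S$, summing (9) gives
$$\frac14L_2(Z)\le96t\Big(9W(\mathcal A)+\frac{\mathrm{OPT}_2}{2048t}\Big)+\frac{\mathrm{OPT}_2}{16}\le864\,t\,W(\mathcal A)+\frac{\mathrm{OPT}_2}8 .$$
As $\mathrm{OPT}_2\le L_2(Z)$, this contradicts (7). So the conclusion of Proposition 5 fails whenever (8) holds.

On the other hand, for each fixed $S$ that conclusion fails with probability at most $(k+m)(C_1/t)^d$ over $R$. By Fubini's theorem,
$$\Pr[D(R)>6912t]\le2(k+m)(C_1/t)^d\le2(1+2^{15}\sqrt d)\,k\,(C_1/t)^d .$$
The final bound also holds for $t>\sqrt d$, since $D\le\sqrt d$. The prefactor $2(1+2^{15}\sqrt d)$ is $2^{O(d)}$. Rounding to a power of two and enlarging the constant gives $\Pr[D>t]\le k(C/t)^d$ for all $t>0$, the bound being trivial for $t\le C$.

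Finally, with $t_0=Ck^{1/d}$,
$$\mathbb E\,D\le t_0+\int_{t_0}^\infty(t_0/t)^d\,dt=t_0\Big(1+\frac1{d-1}\Big)\le2Ck^{1/d}.$$
Together with $D\le\sqrt d$, this proves Theorem 1. ∎

## 5. Proof of Theorem 3

### An inequality for one cluster

In the next lemma and its proof, $\operatorname{av}$ denotes the uniform average over indices, or over ordered pairs of indices. When $\Delta\equiv0$, the second inequality also follows from the comparison between $1$-median cost and maximum matching in [G+, Lemma 4.2].

**Lemma 7.** Let $z$ be a coordinate-wise median of finitely many points $x_i$, in any orthonormal basis, and let $r_i=\|x_i-z\|$. Suppose that nonnegative numbers $\rho_i,\Delta_{il}$ satisfy $\|x_i-x_l\|\le\rho_i+\rho_l+\Delta_{il}$ for all $i,l$. For $\varepsilon>0$, put
$$B=\operatorname{av}\rho+\varepsilon\operatorname{av}r+\frac4\varepsilon\operatorname{av}\Delta .$$
Then
$$\operatorname{av}r\le2B\qquad\text{and}\qquad\min_o\operatorname{av}\|x_i-o\|\le\sqrt2\,B .$$

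*Proof.* Translate so that $z=0$. By continuity we may assume that all $\rho_i>0$. Let $\sigma_i=\rho_i+\varepsilon r_i$. The statement is homogeneous, so we may rescale until the weights $a_i=1/(\frac12+\sigma_i)$ satisfy $\operatorname{av}a=1$.

We have $a_i\le2$ and $a_ir_i\le1/\varepsilon$. From $a_i\sigma_i=1-a_i/2$ we get
$$\operatorname{av}(a\sigma)=\tfrac12,\qquad\operatorname{av}(a\sigma^2)=\operatorname{av}\sigma-\tfrac14 .$$
Jensen's inequality gives $1\le\operatorname{av}(1/a)\le\frac12+B$. Hence $B\ge\frac12$ and $\operatorname{av}(1/a)\le2B$.

The hypothesis and the bound $\|x_i-x_l\|\le r_i+r_l$ imply
$$\|x_i-x_l\|^2\le(\sigma_i+\sigma_l)^2+2\Delta_{il}(r_i+r_l).$$
For $o=\operatorname{av}(a_ix_i)$, the variance identity therefore gives
$$\operatorname{av}\big(a_i\|x_i-o\|^2\big)=\tfrac12\operatorname{av}\big(a_ia_l\|x_i-x_l\|^2\big)\le\operatorname{av}(a\sigma^2)+\big(\operatorname{av}(a\sigma)\big)^2+\tfrac4\varepsilon\operatorname{av}\Delta=B .$$
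By Cauchy–Schwarz, $\operatorname{av}\|x_i-o\|\le\sqrt{B\cdot2B}$, which is the second claim. By the AM–GM inequality, we also have
$$2\operatorname{av}\sqrt{\|x_i-o\|^2+\tfrac12}\le\operatorname{av}\Big(a_i\big(\|x_i-o\|^2+\tfrac12\big)+\frac1{a_i}\Big)\le2B+1.\tag{10}$$

Let $b=\|o\|$. Let $o^{(i)}$ be the restriction of $o$ to the coordinates in which $x_i$ and $o$ have the same nonzero sign. Then $\langle x_i,o\rangle\le r_i\|o^{(i)}\|$. Since $0$ is a median in every coordinate, $\operatorname{av}\|o^{(i)}\|^2\le b^2/2$. So we can choose $c_i\in[0,1]$ with
$$\langle x_i,o\rangle\le r_ibc_i,\qquad\operatorname{av}c_i^2=\tfrac12 .$$

Fix $i$, write $r=r_i$ and $c=c_i$, and put $\gamma=\sqrt2-1$. Consider the vectors
$$u=\Big(r-bc,\ \ b\sqrt{1-c^2},\ \ \tfrac1{\sqrt2}\Big),\qquad v=\Big(1,\ \ (1+2c)\sqrt{\tfrac{1-c}{1+c}},\ \ \sqrt2\,\big(1+\gamma(c^2-\tfrac12)\big)\Big).$$
Then $\|u\|^2\le\|x_i-o\|^2+\frac12$. Direct expansion gives
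$$\langle u,v\rangle=r+1+(\gamma-2b)\big(c^2-\tfrac12\big)$$
and
$$4-\|v\|^2=\Big(c-\tfrac1{\sqrt2}\Big)^2\Big[4-4\gamma-2\gamma^2\Big(c+\tfrac1{\sqrt2}\Big)^2-\frac{4\gamma^2}{1+c}\Big].$$
For $c\in[0,1]$ the bracket is at least $3-4\gamma-4\gamma^2>0$, so $\|v\|\le2$. Thus
$$r_i+1+(\gamma-2b)\big(c_i^2-\tfrac12\big)\le2\sqrt{\|x_i-o\|^2+\tfrac12}\,.$$
Averaging over $i$ and using (10) gives $\operatorname{av}r\le2B$. ∎

### Controlling all partitions at once

Assume $\varepsilon\le1/100$. We prove Theorem 3 with errors $O(\varepsilon)$, which suffices after rescaling $\varepsilon$. Put $p=2e^{-\kappa\varepsilon^2d}$ and
$$\Delta(x,y)=\max\Big\{0,\ \|x-y\|-\frac{N(x-y)}{(1-\varepsilon)\mu}\Big\}.$$
This function is symmetric and $3$-Lipschitz in each argument. By (2), $\Pr[\Delta(x,y)>0]\le p$ for fixed $x,y$. The next lemma plays the role that the distortion graph plays in [MMR].

**Lemma 8.** With probability at least $1-3k^2\varepsilon^{-4}p$, every partition of $[n]$ into at most $k$ nonempty clusters satisfies
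$$\sum_j\frac1{|A_j|}\sum_{i,l\in A_j}\Delta(x_i,x_l)\le9\varepsilon^2\,\mathrm{OPT}_2 .$$

*Proof.* Let $Z^*$ and $\delta_i$ be as in Section 4. Let $\xi_i$ be the indicator that $\Delta(x_i,z)>0$ for some $z\in Z^*$. Let $\chi_{il}$ be the indicator that $\Delta(x_i,x_l)>0$. By union bounds and Markov's inequality, except with probability $k^2p+kp\varepsilon^{-2}+kp\varepsilon^{-4}$ we have
$$\Delta=0\text{ on }Z^*\times Z^*,\qquad\sum_i\delta_i\xi_i\le\varepsilon^2\mathrm{OPT}_2,\qquad\sum_{i,l}\delta_i\delta_l\chi_{il}\le\frac{\varepsilon^4\mathrm{OPT}_2^2}k .$$
On this event,
$$\Delta(x_i,x_l)\le3\big(\delta_i\xi_i+\delta_l\xi_l+\sqrt{\delta_i\delta_l}\,\chi_{il}\big).\tag{11}$$
If $\xi_i=\xi_l=1$, this follows by moving both points to their nearest centers in $Z^*$. If $\xi_i=0$, moving only $x_l$ gives $\Delta(x_i,x_l)\le3\delta_l$, and symmetrically if $\xi_l=0$. This covers the mixed cases. When $\xi_i=\xi_l=0$, it gives $\Delta(x_i,x_l)\le3\min\{\delta_i,\delta_l\}\chi_{il}$, so (11) holds again.

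Given a partition, put $\omega_{il}=1/|A_j|$ if $i,l\in A_j$, and $\omega_{il}=0$ if $i$ and $l$ lie in different clusters. This symmetric matrix has row sums $1$, and $\sum\omega_{il}^2\le k$. By (11) and Cauchy–Schwarz,
$$\sum_{i,l}\omega_{il}\Delta(x_i,x_l)\le6\sum_i\delta_i\xi_i+3\Big(k\sum_{i,l}\delta_i\delta_l\chi_{il}\Big)^{1/2}\le9\varepsilon^2\mathrm{OPT}_2 .\qquad∎$$

### Conclusion

Work on the event of Lemma 8, and let $\mathcal A$ be any median clustering. Apply Lemma 7 to each cluster $A_j$, with $\rho_i=N(x_i-z_j)/((1-\varepsilon)\mu)$ and $\Delta_{il}=\Delta(x_i,x_l)$. Multiply by $|A_j|$ and sum over $j$. This gives $P(\mathcal A)\le2H$ and $\mathrm{OPT}_2\le\sqrt2H$, where
$$H=\frac{W(\mathcal A)}{(1-\varepsilon)\mu}+\varepsilon P(\mathcal A)+36\varepsilon\,\mathrm{OPT}_2\le\frac{W(\mathcal A)}{(1-\varepsilon)\mu}+74\varepsilon H .$$
Hence $H\le(1+O(\varepsilon))W(\mathcal A)/\mu$. Taking $\mathcal A$ optimal for the second inequality, we obtain
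$$P(\mathcal A)\le(2+O(\varepsilon))\frac{W(\mathcal A)}\mu,\qquad\mathrm{OPT}_2\le(\sqrt2+O(\varepsilon))\frac{\mathrm{OPT}_N}\mu.\tag{12}$$

For a fixed $Z$, apply (2) to the vectors joining the data points to their Euclidean-nearest centers. With probability at least $1-p$,
$$L_N(Z)\le(1+\varepsilon)\mu L_2(Z).\tag{13}$$

For (a), use (13) with $Z=Z^*$ to get $\mathrm{OPT}_N\le(1+\varepsilon)\mu\,\mathrm{OPT}_2$, and apply the first inequality of (12). For (b), combine the second inequality of (12) with $L_N\le L_2$ and $1/\mu\le\sqrt{\pi/2}$. For (c), combine it with (13).

In each case the failure probability is at most $8k^2\varepsilon^{-4}e^{-\kappa\varepsilon^2d}$. This is at most $e^{-\kappa\varepsilon^2d/2}$ when $d\ge C\varepsilon^{-2}\log(2k/\varepsilon)$. ∎

## 6. Proof of Theorem 4

We use two copies of a lattice, at scales $q$ and $q+1$. Each copy is coarse, but the differences between the two copies form a fine net.

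**A lattice.** There is a $1$-separated lattice $\Lambda\subset\mathbb R^d$ with covering radius at most $2$. We recall the classical greedy argument, which goes back to Rogers [R].

Among the $1$-separated lattices containing $\mathbb Z^d$, choose $\Lambda$ to maximize the index $[\Lambda:\mathbb Z^d]$. The index is bounded, by a packing argument. For $v\in\frac12\Lambda\setminus\Lambda$, the set $\Lambda\cup(v+\Lambda)$ is a larger lattice, so $\operatorname{dist}(v,\Lambda)<1$. The covering radius $\varrho$ of $\Lambda$ thus satisfies $\varrho\le\varrho/2+1$.

**Parameters.** Let $q=\lfloor\min\{k^{1/d}/300,\ d^{1/4}/4\}\rfloor$. Choose an absolute integer $q_0\ge4$ such that $\ell(15e/q_0)^d\le4^{-d}$ for all $d\ge2$. If $q<q_0$, then $\min\{\sqrt d,k^{2/d}\}$ is bounded by an absolute constant, and the theorem follows from $P\ge\mathrm{OPT}_2$. So assume $q\ge q_0$.

Let $Q=\{a\in\Lambda:\|a\|\le4q\}$, so that $|Q|\le(9q)^d$. We claim that
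$$\text{if }\|y\|\le q^2,\text{ then }\|qa-(q+1)b-y\|\le2\text{ for some }a,b\in Q.\tag{14}$$
Choose $c\in\Lambda$ with $\|c-y/q\|\le2$. Then choose $b\in\Lambda$ with $\|b-(qc-y)\|\le2$, and put $a=b+c$. We have $\|b\|\le2q+2$ and $\|a\|\le3q+4\le4q$. Since $qa-(q+1)b=qc-b$, this proves (14).

**The instance.** Let $U$ be a maximal $q^2$-separated subset of the sphere of radius $10q^2$ about the origin. Then $|U|\le21^d$. For each $u\in U$, form a gadget with two *sides*,
$$u+qQ\qquad\text{and}\qquad(q+1)Q .$$
Points on opposite sides are at distance at least $10q^2-4q^2-4q(q+1)\ge q^2$.

Add one special pair of points at distance $40$. So far there are at most $2(189q)^d+2\le(300q)^d\le k$ points. Add singletons to reach $k+1$ points. Translate the gadgets, the special pair and the singletons so that their mutual distances exceed $3\sqrt d$. Serving the special pair with one center shows that $\mathrm{OPT}_2\le40$.

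**For every rotation, $\mathrm{OPT}_N\le3$.** The vector $v=10q^2R^{-1}e_1$ has $N(v)=10q^2/\sqrt d\le1$. Choose $u\in U$ with $\|v-u\|\le q^2$, and apply (14) to $y=v-u$. This gives two data points whose difference is within Euclidean distance $2$ of $v$. Their $N$-distance is at most $3$. Serve them with one center, and give every other point its own center.

**With high probability, only opposite-side pairs have $N$-distance at most $3$.** Points in different translated pieces always have $N$-distance greater than $3$. By (1), the special pair has $N$-distance at most $3$ with probability at most $(3e/40)^d\le4^{-d}$.

If two points on the same side of some gadget have $N$-distance at most $3$, then some nonzero $w\in\Lambda$ has $N(w)\le3/q$, and hence $1\le\|w\|\le\sqrt d$. By (1) and (3), the probability that such a $w$ exists is at most $\ell(15e/q)^d\le4^{-d}$.

So with probability at least $1-2\cdot4^{-d}\ge1-2^{-d}$, every pair at $N$-distance at most $3$ lies on opposite sides of a gadget.

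On this event, consider any optimal median clustering $\mathcal A$. There are $k+1$ points, so some cluster contains two of them. Their $N$-distance is at most $W(\mathcal A)\le3$, so their Euclidean distance is at least $q^2$. By the triangle inequality,
$$P(\mathcal A)\ge q^2\ge\frac{q^2}{40}\,\mathrm{OPT}_2\ge c_1\min\{\sqrt d,k^{2/d}\}\,\mathrm{OPT}_2 .\qquad∎$$
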